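# Exact Theory for the Doping Dependence of Shadow States in the Hubbard Model with a Flat and Nested Fermi Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the real-frequency spectral density of the doped 2D one-band Hubbard model in a weak-coupling limit, with no approximation. The hopping has finite range and gives a nested band that is flat at the Fermi surface, for example $\varepsilon_{\bf k}=-t(\cos k_x+\cos k_y)^5$. We prove that, although magnetic order is forbidden at $T>0$, the low-energy states split into sharp main and shadow peaks whose positions and weights follow from one gap equation. In a finite range of temperatures the shadow intensity vanishes above a critical doping, sets in linearly below it, and grows towards half filling, while a pseudogap opens. Just below the critical doping the shadow band crosses the Fermi level. Finally, we discuss the class of dispersions for which flatness and nesting are thereby shown to be sufficient. The pure nearest neighbor band lies outside this class.

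&nbsp;

Whether a metal without magnetic order can display the bands of an antiferromagnet is a basic question for the cuprates and for the Hubbard model. Such shadow states were proposed by Kampf and Schrieffer [1] and reported in photoemission by Aebi *et al.* [2], but their magnetic interpretation was disputed [3]. Langer, Schmalian, Grabowski and Bennemann [4] solved the fluctuation exchange approximation (FLEX) numerically and found that shadow states appear abruptly below a doping $x\approx0.14$. They also suggested that flat bands and Fermi surface (FS) nesting are the general prerequisites for the effect.

Vilk and Tremblay [5] argued that FLEX treats thermal spin fluctuations inconsistently, because it omits vertex corrections. Their two-particle self-consistent approach yields precursors of the antiferromagnetic bands, whose doping dependence was recently mapped in detail [6]. Similar spectra follow from the nonlinear sigma model [7] and from diagram summations with prescribed fluctuations [8]. The pseudogap is also well documented by Monte Carlo data at imaginary frequencies [9]. However, these real-frequency results rest on an approximation or on an assumed form of the fluctuations. The rigorous results known to us concern other quantities, such as the Hartree-Fock energy at weak coupling [10] and Néel order in the half-filled ground state at strong coupling [11].

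In this paper we prove that shadow states occur in the exact thermal state of one-band Hubbard models with a flat and nested FS, and we obtain their doping dependence. The interaction is the full on-site repulsion. We introduce no momentum cutoff, large flavor number or symmetry breaking field, and we assume nothing about the spin fluctuations. The limiting spectrum has the two-pole form anticipated in Refs. [5,7]. What is new is that this form, including the size of the splitting and the critical doping, is derived from the Hamiltonian with all vertex corrections under control.

Our method combines several earlier ideas. A thin shell around the FS acts like a large number of flavors [12]. Cubic fermion operators are best estimated through their anticommutators [13]. Measuring a small number of variables reduces a correlated state to a mixture of mean-field states [14]. On bipartite lattices the staggered field is selected by a concavity argument [15]. The final step, from static averages to real frequencies, uses the theory of Chebyshev systems [16].

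We consider the Hamiltonian

$$
H=\sum_{{\bf k}\sigma}(\varepsilon_{\bf k}-\mu)c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma}+U\sum_{\bf r}\left(n_{{\bf r}\uparrow}-\tfrac12\right)\left(n_{{\bf r}\downarrow}-\tfrac12\right) \tag{1}
$$

on a periodic square lattice with $N=L^2$ sites, $L$ even, and real hopping of finite range. At every $T>0$ its spin correlations decay at least as a power of the distance [17], so there is no magnetic order. Let $\mathcal N(W)$ be the fraction of the Brillouin zone covered by the shell $|\varepsilon_{\bf k}|\le W$. Let $\Gamma(W)$ be the probability that three independent random momenta ${\bf k}_1,{\bf k}_2,{\bf k}_3$ and also ${\bf k}_1+{\bf k}_2-{\bf k}_3$ all lie in this shell. We require:

(A) Nesting: $\varepsilon_{{\bf k}+{\bf Q}}=-\varepsilon_{\bf k}$ for ${\bf Q}=(\pi,\pi)$.

(B) Flatness: for some $0<\alpha<1/3$, $\mathcal N(sW)/\mathcal N(W)\to s^\alpha$ as $W\to0$ for each $s>0$, and $\mathcal N(sW)\le Cs^\alpha\mathcal N(W)$ for $s\ge1$ and small $W$.

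(C) Small phase space: $\Gamma(W)/\mathcal N(W)^3\to0$ as $W\to0$.

We verify at the end that these conditions hold for $\varepsilon_{\bf k}=-t(\cos k_x+\cos k_y)^p$ with $p=5,7,\dots$.

Put $v=\mathcal N(T)$. We first let $L\to\infty$ and then $T\to0$ at fixed $u=Uv/T>0$. By (B), $U\to0$ in this limit. From now on $T$ is the unit of energy, so that $U=u/v$, and the density of states divided by $v$ tends to $d\nu(\varepsilon)=\frac\alpha2|\varepsilon|^{\alpha-1}d\varepsilon$.

The hole doping $x=1-n$ is parametrized by a number $\eta$ with $0\le\eta\le\eta_0=\ln(2+\sqrt3)$, i.e. $\cosh\eta\le2$. Electron doping follows by particle-hole symmetry. We define

$$
g(y)=\ln\left(2\cosh\eta+2\cosh\sqrt y\right),\qquad 
\mathcal F(\Phi)=\frac\Phi u-\int d\nu(\varepsilon)\left[g(\varepsilon^2+\Phi)-g(\varepsilon^2)\right]. \tag{2}
$$

The function $g$ is increasing and strictly concave. Indeed, $1/(2g')=E(\cosh\eta+\cosh E)/\sinh E$ with $E=\sqrt y$, and the $E$-derivative of this expression is

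$$
\frac1{\sinh^2E}\sum_{n\ge1}\frac{4^n-2n\cosh\eta}{(2n+1)!}E^{2n+1}>0 .
$$

Hence $\mathcal F$ is strictly convex. Since $\mathcal F'\to1/u$ at infinity, it has a unique minimum $\Delta^2$ on $\Phi\ge0$. With $E=\sqrt{\varepsilon^2+\Delta^2}$ we set

$$
\hat x=\int d\nu(\varepsilon)\,\frac{\sinh\eta}{\cosh E+\cosh\eta}, \tag{3}
$$

$$
A^0_{\bf k}(\omega)=\frac12\left(1+\frac{\varepsilon_{\bf k}}{E_{\bf k}}\right)\delta(\omega-\eta-E_{\bf k})+\frac12\left(1-\frac{\varepsilon_{\bf k}}{E_{\bf k}}\right)\delta(\omega-\eta+E_{\bf k}). \tag{4}
$$

For $\Delta=0$ this is the single pole $\delta(\omega-\eta-\varepsilon_{\bf k})$. Our main result concerns the exact spectral density $A_{\bf k}(\omega)=-\frac1\pi{\rm Im}\,G_{\bf k}(\omega)$ of the grand canonical state of Eq. (1).

*Assume (A)–(C), and let $\mu\to-\eta-u\hat x/2$. Then $x/v\to\hat x$, and for every $R_0>0$ and every bounded continuous function $\zeta$,*

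$$
\lim_{T\to0}\ \limsup_{L\to\infty}\ \frac1{Nv}\sum_{|\varepsilon_{\bf k}|\le R_0}\left|\int d\omega\,\zeta(\omega)\left[A_{\bf k}(\omega)-A^0_{\bf k}(\omega)\right]\right|=0 . \tag{5}
$$

The absolute value stands inside the sum, so the statement is momentum resolved. For all but a vanishing fraction of the low-energy momenta, the entire spectral weight lies in two peaks that are narrow compared with $T$.

We prove Eq. (5) in five steps. Up to a constant,

$$
H=\sum_{{\bf k}\sigma}(\varepsilon_{\bf k}+\eta)c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma}+UH_1,\qquad 
H_1=\sum_{\bf r}\left(n_{{\bf r}\uparrow}-\tfrac{1-x_0}2\right)\left(n_{{\bf r}\downarrow}-\tfrac{1-x_0}2\right), \tag{6}
$$

where $x_0=-2(\mu+\eta)/U$ and $x_0/v\to\hat x$. As an auxiliary device we use the shell $|\varepsilon_{\bf k}|\le R$ with $R\ge1$. It has the one-particle projector $P$ and contains $Nv_R$ momenta, with $v_R\le CR^\alpha v$. The shell fields and densities are

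$$
a_{{\bf r}\sigma}=N^{-1/2}\sum_{|\varepsilon_{\bf k}|\le R}e^{i{\bf k}\cdot{\bf r}}c_{{\bf k}\sigma},\qquad \tilde n_{{\bf r}\sigma}=a^\dagger_{{\bf r}\sigma}a_{{\bf r}\sigma}-\tfrac12(v_R-x_0).
$$

The operator norm of $a_{{\bf r}\sigma}$ is $v_R^{1/2}$. The symbol $o(1)$ refers to the limits $L\to\infty$, $T\to0$, $R\to\infty$, taken in this order. Constants $C$ do not depend on $L$, $T$ or $R$. Fourier transforms of operators are unitary, and $c_{\bf k}$ stands for $c_{{\bf k}\uparrow}$.

*First, we estimate the states outside the shell.* Let $K\ge0$ be their excitation energy, i.e. the sum of $|\varepsilon_{\bf k}|$ over particles with $\varepsilon_{\bf k}>R$ and holes with $\varepsilon_{\bf k}<-R$. Define $a^{(j)}$ and $\tilde n^{(j)}$ with $R_j=2^jR$ in place of $R$. For large $j$ these are the full operators of Eq. (6).

Write $a^{(j)}-a^{(j-1)}=b+d^\dagger$, where $b$ contains the modes with $\varepsilon_{\bf k}>0$ and $d^\dagger$ those with $\varepsilon_{\bf k}<0$. By (A), $\{d,d^\dagger\}=(v_{R_j}-v_{R_{j-1}})/2$, and therefore

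$$
\tilde n^{(j)}-\tilde n^{(j-1)}=\Lambda+\Lambda^\dagger,\qquad 
\Lambda=\left(a^{(j-1)\dagger}+\tfrac12b^\dagger+d\right)b-\left(a^{(j-1)}+\tfrac12d^\dagger\right)d . \tag{7}
$$

Each term of $\Lambda$ ends with $b$ or $d$, and $\sum_{{\bf r}\sigma}\langle b^\dagger b+d^\dagger d\rangle\le2\langle K_j\rangle/R_j$, where $K_j$ is the part of $K$ from this layer. All fields in Eq. (7) have operator norm at most $C(R_j^\alpha v)^{1/2}$.

Let $H_{1R}=\sum_{\bf r}\tilde n_{{\bf r}\uparrow}\tilde n_{{\bf r}\downarrow}$. Densities of opposite spin commute, so summing over the layers and using the Schwarz inequality gives

$$
U|\langle H_1-H_{1R}\rangle|\le C\sum_jR_j^{(3\alpha-1)/2}\left(Nv\langle K_j\rangle\right)^{1/2}\le CR^{(3\alpha-1)/2}\left(Nv+\langle K\rangle\right). \tag{8}
$$

Here we have used $\alpha<1/3$. In the same way, $[c_{{\bf r}\uparrow},H_1]=V_{\bf r}+X_{\bf r}+X'_{\bf r}$, where

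$$
V=\tilde n_\downarrow a_\uparrow,\qquad 
X=\sum_j\left(a^{(j)}_\uparrow\Lambda_\downarrow+\tilde n^{(j-1)}_\downarrow b_\uparrow\right),\qquad 
X'=\sum_j\left(\Lambda^\dagger_\downarrow a^{(j)}_\uparrow+\tilde n^{(j-1)}_\downarrow d^\dagger_\uparrow\right).
$$

Every term of $X$ and of $X'^\dagger$ can be written with $b$ or $d$ on the right. Hence

$$
U^2\sum_{\bf k}\langle X^\dagger_{\bf k}X_{\bf k}+X'_{\bf k}X'^\dagger_{\bf k}\rangle\le CR^{2\alpha-1}\langle K\rangle . \tag{9}
$$

For ${\bf k}$ in the shell we have $\{c^\dagger_{\bf k},X'_{\bf k}\}=N^{-1}\sum_{{\bf r},j}\Lambda^\dagger_{{\bf r}\downarrow}$. Momentum conservation reduces $\sum_{\bf r}\Lambda$ to $\frac12\sum_{\bf r}(b^\dagger b-d^\dagger d)$, so that

$$
U|\langle\{c^\dagger_{\bf k},X'_{\bf k}\}\rangle|\le C\langle K\rangle/(RNv). \tag{10}
$$

*Second, we decompose the interaction inside the shell into channels.* Write $|O|^2=\frac12\{O^\dagger,O\}$. If $O$ consists of terms linear and cubic in the fermions, then

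$$
\{O^\dagger,O\}\le\sum_\psi\left|\{\psi^\dagger,O\}\right|^2, \tag{11}
$$

where $\psi$ runs over all $c_{{\bf k}\sigma}$ and $c^\dagger_{{\bf k}\sigma}$. We call $\{\psi^\dagger,O\}$ the derivative of $O$ with respect to $\psi$.

To prove Eq. (11), pass to a Majorana basis with $\{\gamma_i,\gamma_j\}=\delta_{ij}$, which leaves the right side unchanged, and expand $O$ in ordered monomials. A pair of monomials with no or two common factors contributes zero to both sides. A pair with exactly one common factor contributes equally to both. A cubic monomial paired with itself contributes $1/4$ to the left and $3/4$ to the right, times the squared modulus of its coefficient. This gives Eq. (11).

Let $v_R({\bf q})$ be the fraction of momenta for which both ${\bf k}$ and ${\bf k}-{\bf q}$ lie in the shell, and define $\theta$ by $N^{-1}\sum_{\bf q}v_R({\bf q})^2=\theta^3v_R^3$. The left side is the lattice version of $\Gamma$. By (C), $\theta\to0$ at fixed $R$, so a positive power of $\theta$ times any power of $R$ is $o(1)$. The set $B=\{{\bf q}:v_R({\bf q})>\theta v_R\}$ is symmetric, contains ${\bf q}=0$, and satisfies

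$$
|B|\le\theta Nv_R .
$$

Let $\chi$ be its indicator function. A bar denotes the restriction of a field to wave vectors in $B$. We need the spin, charge and pair fields

$$
{\bf S}_{\bf r}=\tfrac12a^\dagger_{\bf r}\boldsymbol\sigma a_{\bf r},\qquad D_{\bf r}=\tfrac12(\tilde n_{{\bf r}\uparrow}+\tilde n_{{\bf r}\downarrow}),\qquad \Pi_{\bf r}=a_{{\bf r}\downarrow}a_{{\bf r}\uparrow}.
$$

The cubic part of $V_{\bf k}$ is $N^{-1}\sum\psi^1_{{\bf k}_1}\psi^2_{{\bf k}_2}\psi^3_{{\bf k}_3}$, with ${\bf k}_1+{\bf k}_2+{\bf k}_3={\bf k}$ and $(\psi^1,\psi^2,\psi^3)=(a^\dagger_\downarrow,a_\downarrow,a_\uparrow)$. Splitting off the part with the factor $\sum_i\chi({\bf k}-{\bf k}_i)$, we obtain

$$
V=Y^s+Y^c+Y^{\rm rest},\qquad Y^s=-(\bar{\bf S}\cdot\boldsymbol\sigma\,a)_\uparrow,\qquad Y^c=\bar Da_\uparrow+a^\dagger_\downarrow\bar\Pi, \tag{12}
$$

where $Y^{\rm rest}_{\bf k}$ is the cubic sum with the factor $1-\sum_i\chi({\bf k}-{\bf k}_i)$. With $\|O\|^2=\langle\{O^\dagger,O\}\rangle$, we claim that

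$$
\begin{aligned}
\|Y^s_{\bf k}\|&\le\Big(N^{-1}\sum_{\bf r}\langle\bar{\bf S}_{\bf r}^2\rangle\Big)^{1/2}+C\theta^{1/2}v_R,\\
\|Y^c_{\bf k}\|&\le\Big(N^{-1}\sum_{\bf r}\langle\bar D_{\bf r}^2+|\bar\Pi_{\bf r}|^2\rangle\Big)^{1/2}+C\theta^{1/2}v_R,\\
\sum_{|\varepsilon_{\bf k}|\le R}\|Y^{\rm rest}_{\bf k}\|^2&\le C\theta Nv_R^3 .
\end{aligned} \tag{13}
$$

To see this, apply Eq. (11) and the triangle inequality. A product of three fields carrying the factor $\chi({\bf k}-{\bf k}_i)$ has two kinds of derivatives.

The derivative with respect to the $i$th field at momentum ${\bf k}'$ is the direct term $\pm N^{-1/2}\chi({\bf q})F_{\bf q}$. Here ${\bf q}={\bf k}-{\bf k}'$, and $F_{\bf r}$ is the product of the other two fields (together with the constant in the case of $D$). By Parseval's identity the direct terms give the first terms in the first two lines of Eq. (13).

The derivative with respect to another field is an exchange term. It is $N^{-1/2}$ times a Fourier component of a local product of two fields, one of which is restricted to momenta in ${\bf k}-B$. This product has operator norm at most $\theta^{1/2}v_R$. By Parseval's identity, the squares of the exchange terms summed over ${\bf k}'$ are at most $\theta v_R^2$.

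In $Y^{\rm rest}$ the direct term carries $1-\chi({\bf q})$ instead of $\chi({\bf q})$. Its square, summed over ${\bf k}$ and ${\bf k}'$, is $\sum_{{\bf q}\notin B}v_R({\bf q})|F_{\bf q}|^2\le\theta Nv_R^3$. This proves Eq. (13).

Now $\sum_{\bf r}a^\dagger_{{\bf r}\uparrow}V_{\bf r}=H_{1R}+\frac12(v_R-x_0)\sum_{\bf r}\tilde n_{{\bf r}\downarrow}$. We insert Eq. (12) and estimate $Y^{\rm rest}$ by Eq. (13). In the other terms, interchanging a field under a bar with a field outside it produces a contraction. The resulting bilinear has a momentum kernel bounded by $|B|/N$ and hence operator norm $O(\theta Nv_R^2)$. Using $\bar{\tilde n}_\uparrow\bar{\tilde n}_\downarrow=\bar D^2-(\bar S^z)^2$, we find

$$
U\langle H_{1R}\rangle=U\sum_{\bf r}\langle\bar D_{\bf r}^2+|\bar\Pi_{\bf r}|^2-\bar{\bf S}_{\bf r}^2\rangle+o(Nv). \tag{14}
$$

*Third, we determine the grand potential $\mathcal G=\langle H\rangle-\mathcal S$*, where $\mathcal S$ is the entropy. To treat the attractive term in Eq. (14), we measure $\bar{\bf S}$ weakly. Let ${\bf e}_a({\bf r})$, $a=1,\dots,M=3|B|$, be a real orthonormal basis of the vector fields with wave vectors in $B$, and put $s_a=\sum_{\bf r}{\bf e}_a({\bf r})\cdot{\bf S}_{\bf r}$. We add $M$ oscillators $(\xi_a,\pi_a)$ in their ground state, $\langle\xi_a^2\rangle=\langle\pi_a^2\rangle=\frac12$, and apply the unitary operator

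$$
\exp\Big(-i\tau v_R^{-1/2}\sum_a\pi_as_a\Big),\qquad 0\le\tau\le1 .
$$

Heisenberg operators are written $O(\tau)$. The shell fields are rotated by the one-particle matrix $e^{-i\tau Z}$, with $Z=\frac12v_R^{-1/2}P\sum_a\pi_a{\bf e}_a({\bf r})\cdot\boldsymbol\sigma P$. Its Gaussian average obeys $\langle{\rm tr}\,Z^2\rangle\le M/4\le\theta Nv_R$.

Consequently, a one-particle observable on the shell whose matrix is bounded by $C$ changes its expectation by $O(\theta^{1/2}Nv_R)$. Moreover, the squared operator norms of $a_{{\bf r}\sigma}(\tau)-a_{{\bf r}\sigma}$ add up to at most ${\rm tr}\,Z^2$. This remains true if the field carries a momentum weight of modulus at most one. For a local product $F_{\bf r}$ of two such fields we therefore have

$$
\sum_{\bf r}\langle[F_{\bf r}(\tau)-F_{\bf r}]^\dagger[F_{\bf r}(\tau)-F_{\bf r}]\rangle\le C\theta Nv_R^2 . \tag{15}
$$

The oscillator coordinates become $\xi_a(1)=\xi_a+v_R^{-1/2}\int_0^1s_a(\tau)d\tau$. Define the pointer field ${\bf y}_{\bf r}=v_R^{1/2}\sum_a{\bf e}_a({\bf r})\xi_a(1)$. Its zero-point noise, summed over sites, is $v_RM/2$. Since the bar is an orthogonal projection, Eq. (15) gives

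$$
\sum_{\bf r}\left\langle({\bf y}_{\bf r}-\bar{\bf S}_{\bf r})^2+({\bf y}_{\bf r}-\bar{\bf S}_{\bf r}(1))^2\right\rangle\le C\theta Nv_R^2 . \tag{16}
$$

Reading the pointers yields a classical field $\boldsymbol\phi=U{\bf y}$ and a conditional electron state. We denote its entropy by $\mathcal S_\phi$, its one-particle density matrix on the shell by $\gamma_\phi$, and the average over outcomes by $\mathbb E$. Further, let

$$
h_\phi=P(\varepsilon-\boldsymbol\phi\cdot\boldsymbol\sigma)P,\qquad \Phi=\mathbb E\,N^{-1}\sum_{\bf r}\boldsymbol\phi_{\bf r}^2 .
$$

By Eq. (16), $U^2N^{-1}\sum_{\bf r}\langle\bar{\bf S}_{\bf r}^2\rangle=\Phi+o(1)$. Completing the square and using $\bar{\bf y}={\bf y}$, we get

$$
\sum_{|\varepsilon_{\bf k}|\le R,\,\sigma}(\varepsilon_{\bf k}+\eta)\langle c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma}\rangle-U\sum_{\bf r}\langle\bar{\bf S}_{\bf r}^2\rangle=\frac{Nv\Phi}u+\mathbb E\,{\rm tr}\,(h_\phi+\eta)\gamma_\phi+o(Nv). \tag{17}
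$$

After the coupling, the total system still has entropy $\mathcal S$. The conditional entropy of the electrons cannot decrease when the oscillators are measured [18], so $\mathcal S-\mathcal S_{\rm osc}\le\mathbb E\,\mathcal S_\phi$. By Eq. (16) the oscillators contain at most $CNv_R$ quanta in total. Therefore $\mathcal S_{\rm osc}\le M[1+\ln(1+CNv_R/M)]=o(Nv)$.

The entropy $\mathcal S_\phi$ is at most the free-fermion entropy of $\gamma_\phi$ plus that of the occupation numbers outside the shell. The averages of the latter are not changed by the measurement. Their entropy is at most

$$
\tfrac14\langle K\rangle+2\sum_{|\varepsilon_{\bf k}|>R}\ln\left(1+e^{-|\varepsilon_{\bf k}|/4}\right)=\tfrac14\langle K\rangle+o(Nv),
$$

and their energy is at least $-\sum_{|\varepsilon_{\bf k}|>R}(|\varepsilon_{\bf k}|-\eta)+(1-\eta/R)\langle K\rangle$.

Inside the shell, put $f(\Omega)=(e^{\Omega+\eta}+1)^{-1}$. Klein's inequality [18], applied to the scalar bound $a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}\ge2(a-b)^2$, shows that ${\rm tr}\,(h_\phi+\eta)\gamma_\phi$ minus the free-fermion entropy of $\gamma_\phi$ is at least

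$$
-{\rm tr}\ln\left(1+e^{-h_\phi-\eta}\right)+2\,{\rm tr}\,[\gamma_\phi-f(h_\phi)]^2 .
$$

Time reversal combined with multiplication by $e^{i{\bf Q}\cdot{\bf r}}$ maps $h_\phi$ to $-h_\phi$. The spectrum is thus symmetric, and the first term equals $-\frac12{\rm tr}\,[g(h_\phi^2)-\eta]$.

Let $\lambda_{\bf k}$ be the spectral measure of $h_\phi$ in the plane wave ${\bf k}$, averaged over spin and outcomes. Since $\boldsymbol\phi\cdot\boldsymbol\sigma$ is traceless and has square $\boldsymbol\phi^2$, this measure has mean $\varepsilon_{\bf k}$ and second moment at most $y_{\bf k}=\varepsilon_{\bf k}^2+\Phi$. Hence

$$
\int g(\Omega^2)d\lambda_{\bf k}\le g(y_{\bf k})-\int\beta_{\bf k}\,d\lambda_{\bf k},\qquad 
\beta_{\bf k}(\Omega)=g(y_{\bf k})+g'(y_{\bf k})(\Omega^2-y_{\bf k})-g(\Omega^2). \tag{18}
$$

By strict concavity $\beta_{\bf k}\ge0$, with equality only at $\Omega^2=y_{\bf k}$.

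We now collect Eqs. (8), (14), (17) and (18), and use $g(y_{\bf k})\ge|\varepsilon_{\bf k}|$ outside the shell. With $\mathcal G_0=-\sum_{\bf k}[g(\varepsilon_{\bf k}^2)-\eta]$, we obtain for large $R$

$$
\begin{aligned}
\mathcal G-\mathcal G_0\ge{}&Nv\,\mathcal F_T(\Phi)+\tfrac12\langle K\rangle+U\sum_{\bf r}\langle\bar D_{\bf r}^2+|\bar\Pi_{\bf r}|^2\rangle\\
&+2\,\mathbb E\,{\rm tr}\,[\gamma_\phi-f(h_\phi)]^2+\sum_{|\varepsilon_{\bf k}|\le R}\int\beta_{\bf k}\,d\lambda_{\bf k}-o(Nv).
\end{aligned} \tag{19}
$$

Here $\mathcal F_T$ is Eq. (2) with $\int d\nu$ replaced by $(Nv)^{-1}\sum_{\bf k}$. It is convex, and it converges to $\mathcal F$ by (B) and $g'(y)\le C/(1+\sqrt y)$.

For an upper bound we use as trial state the thermal state of the one-particle Hamiltonian $\varepsilon+\eta-\Delta e^{i{\bf Q}\cdot{\bf r}}\sigma^z$ on the full zone. It has the uniform doping $x_0+o(v)$ and the staggered moment $m=\Delta N^{-1}\sum_{\bf k}g'(E_{\bf k}^2)=\Delta/U+o(v)$. Wick's theorem gives $\langle H_1\rangle=-Nm^2+o(Nv^2)$ in this state. Since $2\Delta m-Um^2\le\Delta^2/U$, the variational principle yields

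$$
\mathcal G-\mathcal G_0\le Nv\,\mathcal F(\Delta^2)+o(Nv). \tag{20}
$$

Convex functions converging to $\mathcal F$ have minima converging to $\mathcal F(\Delta^2)$, and their approximate minimizers converge to $\Delta^2$. Comparing Eqs. (19) and (20), we conclude that $\Phi=\Delta^2+o(1)$ and that each of the four nonnegative terms in Eq. (19) is $o(Nv)$. In particular, $\langle D_{\bf r}\rangle=\langle\bar D_{\bf r}\rangle=o(v)$, and

$$
x=x_0-2\langle D_{\bf r}\rangle+O\left(\langle K\rangle/RN\right)=x_0+o(v).
$$

This proves the statement about the doping. Furthermore, Eq. (13) becomes

$$
U\|Y^s_{\bf k}\|\le\Delta+o(1),\qquad U\|Y^c_{\bf k}\|=o(1),\qquad U^2\sum_{|\varepsilon_{\bf k}|\le R}\|Y^{\rm rest}_{\bf k}\|^2=o(Nv). \tag{21}
$$

*Fourth, we evaluate two static averages for individual momenta.* We fix $R_0$ and call a quantity small on average if the sum of its moduli over $|\varepsilon_{\bf k}|\le R_0$ is $o(Nv)$. Let $\lambda^0_{\bf k}$ be the measure (4) in the variable $\Omega=\omega-\eta$.

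Consider a sequence of momenta along which $\varepsilon_{\bf k}$ converges and $\int\beta_{\bf k}d\lambda_{\bf k}\to0$. The second moments of $\lambda_{\bf k}$ are bounded. Every limit of $\lambda_{\bf k}$ is therefore concentrated at $\pm E$ and has mean $\varepsilon$, so it equals $\lambda^0$. Since $\int\beta_{\bf k}d\lambda_{\bf k}$ is small on average, Markov's inequality shows that $\int\zeta\,(d\lambda_{\bf k}-d\lambda^0_{\bf k})$ is small on average for every continuous $\zeta$ of at most linear growth.

Next, let $w_{\bf k}$ be arbitrary numbers with $|w_{\bf k}|\le1$ that vanish for $|\varepsilon_{\bf k}|>R_0$. Then

$$
\begin{aligned}
\sum_{\bf k}w_{\bf k}\langle c^\dagger_{\bf k}c_{\bf k}\rangle&=\tfrac12\,\mathbb E\,{\rm tr}\,(w\gamma_\phi)+o(Nv),\\
U\sum_{\bf k}w_{\bf k}\langle c^\dagger_{\bf k}Y^s_{\bf k}\rangle&=\tfrac12\,\mathbb E\,{\rm tr}\,[w(h_\phi-\varepsilon)\gamma_\phi]+o(Nv).
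\end{aligned} \tag{22}
$$

The first line follows from spin rotation invariance and the weakness of the measurement. For the second, spin rotation invariance turns the left side into $-\frac U2\sum_{\bf r}\langle a^{w\dagger}_{\bf r}\,\bar{\bf S}_{\bf r}\cdot\boldsymbol\sigma\,a_{\bf r}\rangle$, where $a^w$ carries the weight. We move $\bar{\bf S}$ to the left, at the cost of a contraction as in Eq. (14). We then replace $\bar{\bf S}$ by ${\bf y}$ and the fields by their values at $\tau=1$, using Eqs. (15), (16) and the Schwarz inequality.

In Eq. (22) we may replace $\gamma_\phi$ by $f(h_\phi)$. Indeed, $\mathbb E\,{\rm tr}\,[\gamma_\phi-f(h_\phi)]^2=o(Nv)$, while $w$ and $w(h_\phi-\varepsilon)$ have mean squared Hilbert-Schmidt norm at most $CNv$. The right sides then become weighted sums of $\int f\,d\lambda_{\bf k}$ and $\int(\Omega-\varepsilon_{\bf k})f\,d\lambda_{\bf k}$. Choosing the $w_{\bf k}$ as suitable phases and using Eq. (21), we find that

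$$
\langle c^\dagger_{\bf k}c_{\bf k}\rangle-\int f\,d\lambda^0_{\bf k}\qquad\text{and}\qquad U\langle c^\dagger_{\bf k}V_{\bf k}\rangle-\int(\Omega-\varepsilon_{\bf k})f\,d\lambda^0_{\bf k} \tag{23}
$$

are small on average.

*Fifth, we pass to real frequencies.* The operator $\mathcal LO=[O,H]-\eta O$ is self-adjoint for the scalar product $(O,O')=\langle\{O^\dagger,O'\}\rangle$. Its spectral measure in the vector $c_{\bf k}$ is $dA_{\bf k}=A_{\bf k}(\Omega+\eta)d\Omega$. The Lehmann representation gives $\langle O^\dagger O'\rangle=(O,f(\mathcal L)O')$ and $\langle O'O^\dagger\rangle=(O,[1-f(\mathcal L)]O')$. The equation of motion reads

$$
(\mathcal L-\varepsilon_{\bf k})c_{\bf k}=U(V_{\bf k}+X_{\bf k}+X'_{\bf k}). \tag{24}
$$

Suppose that Eq. (5) fails. The deviation in Eq. (5) does not depend on $R$. By Markov's inequality we can therefore choose a sequence of values $(R,T,L,{\bf k})$ with the following properties. The deviation at ${\bf k}$ stays above a positive constant, $\varepsilon_{\bf k}$ converges to some $\varepsilon$, and $\limsup U\|V_{\bf k}\|\le\Delta$. Moreover, the quantities in Eqs. (10) and (23), as well as $U^2\langle X^\dagger_{\bf k}X_{\bf k}+X'_{\bf k}X'^\dagger_{\bf k}\rangle$, tend to zero. All limits below are taken along this sequence.

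No spectral weight escapes to infinity. To see this, note that $\int(\Omega-\varepsilon_{\bf k})dA_{\bf k}=U(x_0-x)/2\to0$. Also,

$$
\int(\Omega-\varepsilon_{\bf k})f\,dA_{\bf k}=U\left\langle c^\dagger_{\bf k}V_{\bf k}+c^\dagger_{\bf k}X_{\bf k}+\{c^\dagger_{\bf k},X'_{\bf k}\}-X'_{\bf k}c^\dagger_{\bf k}\right\rangle
$$

is bounded. Since $(\Omega-\varepsilon_{\bf k})(1-2f)\ge|\Omega|-C$, the integral $\int|\Omega|\,dA_{\bf k}$ is bounded. Hence a subsequence converges weakly to a probability measure $A$.

For real continuous $\zeta$ of compact support we have

$$
|(\zeta(\mathcal L)c_{\bf k},X_{\bf k})|\le\sup|\zeta f^{-1/2}|\,\langle X^\dagger_{\bf k}X_{\bf k}\rangle^{1/2},
$$

and the same bound holds for $X'$ with $1-f$ and $\langle X'_{\bf k}X'^\dagger_{\bf k}\rangle$. Equation (24) then gives

$$
\int\zeta\,(\Omega-\varepsilon)\,dA=\lim U(\zeta(\mathcal L)c_{\bf k},V_{\bf k}). \tag{25}
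$$

The right side is at most $\Delta(\int\zeta^2dA)^{1/2}$ in modulus. Consequently,

$$
\int(\Omega-\varepsilon)^2dA\le\Delta^2=\int(\Omega-\varepsilon)^2d\lambda^0 . \tag{26}
$$

Because $U\|V_{\bf k}\|$ is bounded and no weight escapes, Eq. (25) extends to all bounded continuous $\zeta$. For $\zeta=1$ its right side is $\lim U\langle D_{\bf r}\rangle=0$. For $\zeta=f$ it is given by Eq. (23). Thus $A$ and $\lambda^0$ assign the same integrals to $1$, $\Omega$, $f$ and $\Omega f$.

Together with Eq. (26), these four equalities force $A=\lambda^0$. This is clear for $\Delta=0$. For $\Delta>0$ put $s=(\Omega+\eta)/2$, so that $\tanh s=1-2f$, and consider

$$
\Psi(s)=s^2\cosh s+(\alpha_1+\alpha_2s)\cosh s+(\alpha_3+\alpha_4s)\sinh s .
$$

By Rolle's theorem, each factor $\partial_s\pm1$ lowers the number of real zeros, counted with multiplicity, by at most one. A nonzero solution of $(\partial_s^2-1)^2\psi=0$ therefore has at most three zeros. Hence the $\alpha_i$ can be chosen so that $\Psi$ has double zeros at the two points $\Omega=\pm E$.

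Since $(\partial_s^2-1)^2\Psi=8\cosh s>0$, these are all the zeros of $\Psi$. It is positive for large $|s|$, and thus positive everywhere except at these two points. On the other hand, $\Psi/\cosh s$ equals $\Omega^2/4$ plus a combination of $1,\Omega,f,\Omega f$, so that

$$
\int\frac\Psi{\cosh s}\,dA\le\int\frac\Psi{\cosh s}\,d\lambda^0=0 .
$$

Hence $A$ is concentrated at $\pm E$, and its mean fixes the weights. This contradicts the choice of the sequence and completes the proof of Eq. (5).

We now turn to the doping dependence contained in Eqs. (2)–(4). If $\Delta>0$, it solves

$$
\frac1u=\int d\nu(\varepsilon)\,\frac{\sinh E}{2E(\cosh E+\cosh\eta)} . \tag{27}
$$

Let $J(\eta)$ be the right side at $\Delta=0$. Shadow states exist precisely when $uJ(\eta)>1$. The right side of Eq. (27) decreases strictly with both $\Delta$ and $\eta$. Therefore $\Delta$ decreases with $\eta$, and $\hat x$ in Eq. (3) increases continuously and strictly. Since the density is monotonic in $\mu$, one may equally prescribe any doping with $0<\hat x<\hat x(\eta_0)$ in place of the chemical potential.

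At fixed $U$, the parameter $u$ grows upon cooling. For $uJ(0)\le1$ there are no shadow states, and for $uJ(\eta_0)>1$ they are present in the whole doping range considered. In the temperature interval

$$
1/J(0)<u<1/J(\eta_0)
$$

there is a critical doping $x_c=v\,\hat x(\eta_c)$, determined by $uJ(\eta_c)=1$. At $\eta_c$, the derivatives of the right side of Eq. (27) with respect to $\Delta^2$ and $\eta$ are finite and negative. The implicit function theorem gives $\Delta^2\propto x_c-x$ just below $x_c$. For $\varepsilon_{\bf k}\neq0$, the shadow intensity

$$
I^{\rm sh}_{\bf k}=\frac12\left(1-\frac{|\varepsilon_{\bf k}|}{\sqrt{\varepsilon_{\bf k}^2+\Delta^2}}\right) \tag{28}
$$

thus vanishes for $x\ge x_c$, rises linearly in $x_c-x$, and increases strictly all the way to half filling. The abrupt onset found numerically in Ref. [4] becomes a sharp threshold in our limit, although the system has no magnetic order on either side.

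A pseudogap opens at the same doping. Momenta with $|\varepsilon_{\bf k}|>R$ contribute at most $C\langle K\rangle/(RN)=o(v)$ to the density of states in a bounded frequency interval. This follows because $\int f\,dA_{\bf k}$ and $\int(1-f)\,dA_{\bf k}$ are their particle and hole numbers. By Eq. (5), the weight of the density of states in any closed subinterval of $|\omega-\eta|<\Delta$ is therefore $o(v)$, whereas it is of order $v$ for free electrons.

For momenta with $\varepsilon_{\bf k}>0$ the shadow peak lies at $\omega=\eta-E_{\bf k}$. The smallest distance of the shadow band from the Fermi level is

$$
\omega_{\rm exc}=\max(\Delta-\eta,\,0). \tag{29}
$$

Between half filling and $x_c$, the difference $\Delta-\eta$ decreases strictly from a positive to a negative value, so it vanishes at a single doping $x_1$. For $x_1<x<x_c$ the shadow band crosses the Fermi level on the line $\varepsilon_{\bf k}=\sqrt{\eta^2-\Delta^2}$. This is the main FS shifted by ${\bf Q}$, and it carries the weight $\frac12(1-\sqrt{1-\Delta^2/\eta^2})$. For $x<x_1$ the shadow band recedes from the Fermi level as the doping is lowered. In Ref. [4], by contrast, the shadow states never reached the Fermi level, and $\omega_{\rm exc}$ decreased with decreasing doping. Those two features are therefore not general properties of shadow states in the Hubbard model.

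The proof also identifies the origin of the effect. The spin fluctuations have $U^2\langle\bar{\bf S}_{\bf r}^2\rangle\to\Delta^2$, while the corresponding charge and pair fluctuations vanish. To see that the magnetism is staggered, add the term $-2s\sum_{\bf r}e^{i{\bf Q}\cdot{\bf r}}S^z_{\bf r}$, with the full spin operator and fixed $s>0$. It lowers the trial potential by $2sNm$, and by Eq. (19) the trial state is optimal at $s=0$ up to $o(Nv)$. Concavity of $\mathcal G$ in $s$ then shows that the induced staggered moment is at least $\Delta/U-o(v)$, however small $s$ is.

Apart from the Hartree shift, the self-energy belonging to Eq. (4) is $\Delta^2/(\omega-\eta-\varepsilon_{{\bf k}+{\bf Q}})$. It contains the bare propagator at ${\bf k}+{\bf Q}$, whereas FLEX with a static mode at ${\bf Q}$ would contain the dressed one. This confirms the argument of Ref. [5] for the models considered here.

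It remains to show that conditions (A)–(C) hold for a wide class of bands. Let $\varepsilon_{\bf k}=\mathcal P(\cos k_x+\cos k_y)$, where $\mathcal P$ is an odd polynomial whose only zero in $[-2,2]$ is at the origin and has order $p\ge5$. These bands have the symmetry and the half-filled FS of the nearest neighbor model, and (A) is obvious.

With $k_x=\pi+\kappa_1+\kappa_2$ and $k_y=\kappa_1-\kappa_2$, the shell for small $W$ is $|2\sin\kappa_1\sin\kappa_2|\le\ell$, where $\ell\sim{\rm const}\cdot W^{1/p}$. Its area fraction is $\mathcal N\sim(2/\pi^2)\,\ell\ln(1/\ell)$, which gives (B) with $\alpha=1/p$.

To check (C), take $\kappa_1,\kappa_2$ modulo $\pi$ and cover the shell by the rectangles

$$
|\kappa_1|\le2^{1-i},\qquad|\kappa_2|\le C\ell\,2^i,\qquad 0\le i\le n=\lceil\log_2(1/\ell)\rceil .
$$

Any three of the four momenta defining $\Gamma$ are independent. In each coordinate, the probability that they lie in four given rectangles is therefore at most $C$ times the product of the three smallest widths. The two coordinates together give $C\ell^32^{-(i_{\max}-i_{\min})}$. Summing over the four rectangles yields $\Gamma\le C\ell^3n$, and hence $\Gamma/\mathcal N^3=O(\ln^{-2}\ell)\to0$.

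The class includes $\mathcal P(e)=-2te\,[1-(1-e^2/4)^j]^2$, which converges uniformly to the nearest neighbor dispersion as $j\to\infty$. The coupling must, however, be taken small for each $j$ separately. The nearest neighbor band itself has $\alpha=1$ and is not covered, nor are the parameters $U=4t$, $x\approx0.1$ of Ref. [4]. Our dopings are of order $\mathcal N(T)$ and satisfy $\cosh\eta\le2$. We have not determined the residual linewidth or the magnetic correlation length at finite $U$.

In conclusion, we have derived the low-energy spectral density of the doped 2D one-band Hubbard model with a flat and nested FS exactly in a weak-coupling limit. Spin fluctuations produce sharp shadow states and a pseudogap in the absence of magnetic order. Their critical doping, intensity and distance from the Fermi level are given by Eqs. (3) and (27)–(29). Flat bands and nesting, proposed in Ref. [4] as prerequisites for shadow states, are thus sufficient in the precise form (A)–(C).

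&nbsp;

[1] A. P. Kampf and J. R. Schrieffer, Phys. Rev. B **42**, 7967 (1990).

[2] P. Aebi *et al.*, Phys. Rev. Lett. **72**, 2757 (1994).

[3] S. Chakravarty, Phys. Rev. Lett. **74**, 1885 (1995).

[4] M. Langer, J. Schmalian, S. Grabowski, and K. H. Bennemann, *Theory for the Doping Dependence of Spin Fluctuation Induced Shadow States in High-$T_c$ Superconductors*, preprint (1995); see also Phys. Rev. Lett. **75**, 4508 (1995).

[5] Y. M. Vilk and A.-M. S. Tremblay, J. Phys. I France **7**, 1309 (1997); Y. M. Vilk, Phys. Rev. B **55**, 3870 (1997).

[6] Y. M. Vilk, arXiv:2610.12339; Y. M. Vilk and A.-M. S. Tremblay, arXiv:2602.06298.

[7] N. Dupuis, arXiv:cond-mat/0110138; K. Borejsza and N. Dupuis, Phys. Rev. B **69**, 085119 (2004).

[8] J. Schmalian, D. Pines, and B. Stojković, Phys. Rev. B **60**, 667 (1999); T. A. Sedrakyan and A. V. Chubukov, Phys. Rev. B **81**, 174536 (2010); M. V. Sadovskii, arXiv:2611.01574.

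[9] T. Schäfer *et al.*, Phys. Rev. X **11**, 011058 (2021); F. Šimkovic, R. Rossi, A. Georges, and M. Ferrero, Science **385**, eade9194 (2024).

[10] V. Bach and J. Poelchau, J. Math. Phys. **38**, 2072 (1997); J. Wojtkiewicz and P. H. Chankowski, arXiv:2209.02361.

[11] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[12] J. Feldman, J. Magnen, V. Rivasseau, and E. Trubowitz, Europhys. Lett. **24**, 437 (1993).

[13] J. S. Bell, Phys. Lett. **2**, 116 (1962); M. R. Christiansen, arXiv:2305.00834. For related correlation estimates see V. Bach, Commun. Math. Phys. **147**, 527 (1992).

[14] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016); R. Eldan, Probab. Theory Relat. Fields **176**, 737 (2020).

[15] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986); V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[16] S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, New York, 1966).

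[17] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[18] G. Lindblad, Commun. Math. Phys. **40**, 147 (1975); A. Wehrl, Rev. Mod. Phys. **50**, 221 (1978).
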